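\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Refinement monoids and flexible separated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce \emph{flexible} separated graphs, a class containing both the adaptable separated graphs and the row-finite graphs, and we characterize their monoids, with no restriction on cardinality. The countable ones are exactly the countable conical refinement monoids which are unperforated and pseudo-cancellative. In particular, the representation theorem of Ara, Bosa and Pardo extends from finitely generated conical refinement monoids to all primely generated ones, all countable tame ones, and some wild ones. We also compute, for every conical refinement monoid, the least number of loop-free colours per vertex needed to represent it, and we identify the monoids of adaptable separated graphs.
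\end{abstract}

\maketitle

\section*{Introduction.}

Graphs are a basic tool for describing refinement monoids. By the theorem of Grillet \cite{Gri} and of Effros, Handelman and Shen \cite{EHS}, a countable conical refinement monoid comes from a Bratteli diagram if and only if it is unperforated and cancellative. In the absence of cancellation, ordinary graphs do not suffice, even for finitely generated monoids \cite{APW,AP17}. The separated graphs $(E,C)$ of Ara and Goodearl \cite{AG12}, in which the edges leaving each vertex are divided into colours, have the opposite defect: every conical monoid is of the form $M(E,C)$, whether or not it has refinement.

Ara, Bosa and Pardo \cite{ABP} found a useful intermediate class, the adaptable separated graphs. They proved that the monoid of such a graph is a primely generated conical refinement monoid, and that all finitely generated conical refinement monoids occur. This led to the realization of these monoids by von Neumann regular rings \cite{ABP2}. Recently, Ara, Bosa, Cantier, Pardo and Vilalta \cite{ABCPV} extended the representation theorem to the \emph{super adaptable} monoids. These form a subclass of the primely generated conical refinement monoids. Its countable members are the direct limits of sequences of finitely generated conical refinement monoids along maps of a special kind, called free-injective. Arbitrary direct limits of finitely generated refinement monoids, the \emph{tame} monoids of \cite{AG15}, need not have any primes, and lie outside this theory.

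In this paper we dispense with primes, and obtain a representation theorem whose two halves are converse to each other. A colour containing a loop at $v$ gives a relation $v=v+\gamma$, and we call $\gamma$ a \emph{period} at $v$. A colour without loops will be called \emph{splitting}. A separated graph is \emph{flexible} if each vertex has at most one splitting colour, and the periods at a vertex which splits are generated by the periods at its pieces (Definition \ref{def:flexible}). On the algebraic side, a monoid is \emph{pseudo-cancellative} if $a+c\le b+c$ implies $a\le b+t$ for some $t$ with $c+t\le c$. It is \emph{strongly thin} if each element $x$ has a countable family of decompositions $x=s+s'$ such that every decomposition $x=y+y'$ satisfies $s\le y$ and $s'\le y'$ for some member of the family. Countable monoids are of course strongly thin. Our main result (Theorem \ref{thm:main}) reads as follows.

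\begin{theorem*}
\leavevmode
\begin{enumerate}
\item The monoid of a flexible separated graph is a conical refinement monoid which is unperforated, pseudo-cancellative and strongly thin.
\item Every monoid with these properties is isomorphic to the monoid of a flexible separated graph.
\end{enumerate}
\end{theorem*}

Statement (2) applies to every primely generated conical refinement monoid, of any cardinality, and to every countable tame conical refinement monoid. It also applies to some monoids which are not tame (Example \ref{ex:wild}).

The method yields further exact descriptions. Theorem \ref{thm:sigma} determines, for an arbitrary conical refinement monoid, whether zero, one or two splitting colours per vertex are needed to represent it. It shows that no countable refinement monoid outside the above theorem can be represented with one. Theorem \ref{thm:tame} identifies the countable tame conical monoids with the monoids of increasing unions of finite flexible graphs. Theorem \ref{thm:looped} describes the monoids of the graphs in which, as in \cite{ABP}, several colours are allowed at a vertex only if each of them contains a loop. Finally, Theorem \ref{thm:adaptable} closes the gap between the two halves of the theorem of \cite{ABP}, by characterizing the monoids of adaptable, and of finite adaptable, separated graphs. All our results concern monoids; we do not construct rings.

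We do not use the $I$-systems of \cite{AP16}, on which \cite{ABP,ABCPV} are based. Instead we run the inductive argument of \cite{Gri,EHS} simultaneously in a family of cancellative subquotients of the given monoid, and then add periods. The idea of imposing each absorption relation by a separate colour with a loop is taken from \cite{ABP}.

Section 1 collects background on monoids and graphs. Section 2 contains the proof of the main theorem, with one subsection for each statement. Section 3 treats the special classes of graphs just mentioned.

\section{Preliminaries}

\subsection{Basics on commutative monoids.}\label{sub:basics}
Monoids are commutative and written additively, and $\Z^+=\N\cup\{0\}$. We write $x\le y$ if $x+z=y$ for some $z$, and call $x,y$ \emph{equivalent} if $x\le y\le x$. A monoid $M$ is \emph{conical} if $x+y=0$ forces $x=y=0$, and \emph{unperforated} if $nx\le ny$, with $n\in\N$, forces $x\le y$. It is a \emph{refinement monoid} if for each equality of finite sums $\sum x_i=\sum y_j$ there are $z_{ij}$ with $x_i=\sum_jz_{ij}$ and $y_j=\sum_iz_{ij}$. This implies \emph{Riesz decomposition}: if $x\le\sum y_j$, then $x=\sum x_j$ with $x_j\le y_j$.

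A non-invertible element $p$ is \emph{prime} if $p\le x+y$ implies $p\le x$ or $p\le y$. A conical monoid is \emph{primely generated} if it is generated by its primes. An element $x$ is \emph{regular} if $2x\le x$, and \emph{free} if $nx\le mx$ implies $n\le m$. A refinement monoid is \emph{tame} if it is a direct limit of finitely generated refinement monoids, and \emph{wild} otherwise. If a tame monoid is conical, the terms of the limit may be taken conical \cite{AG15}. The Grothendieck group of $M$ is denoted by $G(M)$.

An \emph{order-ideal} is a submonoid $J$ such that $x\le y\in J$ implies $x\in J$. The order-ideal generated by $x$ is denoted by $\id{x}$. We write $x\equiv y \pmod J$ if $x+t=y+t'$ for some $t,t'\in J$. The quotient $M/J$ is conical, and inherits refinement and unperforation from $M$. In a refinement monoid, sums of order-ideals are order-ideals, intersection distributes over sums, and
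\begin{equation}\label{eq:lower}
x\equiv y \pmod J\ \Longrightarrow\ x,y\in z+J\ \text{ for some } z\in M.
\end{equation}

Pseudo-cancellation, defined in the Introduction, was studied by Wehrung \cite{Weh}. We will use the following known results.

\begin{enumerate}
\item[(K1)] Finitely generated refinement monoids are primely generated, and primely generated refinement monoids are unperforated and pseudo-cancellative \cite[Corollaries 6.8, 5.11 and 4.2]{Brook}. The last two properties pass to direct limits, so they hold in tame monoids.
\item[(K2)] Unperforated refinement monoids are separative (\cite[Theorem 1]{Chen}; see also \cite{AG15}). Separativity means that $a+c=b+c$ and $c\in\id a\cap\id b$ imply $a=b$ \cite[Lemma 2.1]{AGOP}. In a separative monoid each element is free or regular, and the equivalence class of a regular prime $p$ is a group, canonically isomorphic to $G(\id p)$.
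\item[(K3)] A cancellative, unperforated, conical refinement monoid $Q$ is a direct limit of monoids $(\Z^+)^n$ \cite{Gri,EHS}. Consequently, if $x_i\in Q$, $\lambda_i\in\Z$ and $\sum\lambda_ix_i=0$ in $G(Q)$, then there are finitely many $z_l\in Q$ and $m_{il}\in\Z^+$ such that $x_i=\sum_lm_{il}z_l$ for all $i$ and $\sum_i\lambda_im_{il}=0$ for all $l$.
\end{enumerate}

\subsection{Pseudo-cancellative refinement monoids}
For $c\in M$, put
$$A_c=\{t\in M: c+t\le c\},\qquad Q_c=\id c/A_c .$$
The set $A_c$ is an order-ideal contained in $\id c$, and $A_c\subseteq A_{c'}$ if $c\le c'$. We write $\equiv_c$ for congruence modulo $A_c$.

\begin{lemma}\label{lem:A}
Let $M$ be a pseudo-cancellative refinement monoid.
\begin{enumerate}
\item $A_{x+y}=A_x+A_y$. In particular, $A_x\subseteq A_c$ whenever $x\in\id c$.
\item Each $Q_c$ is cancellative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t+x+y\le x+y$, then $t+x\le x+t'$ with $t'\in A_y$, and hence $t\le t'+t''$ with $t''\in A_x$. Riesz decomposition gives $t\in A_x+A_y$. The other inclusion is clear.

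(2) Let $a,b,z\in\id c$ and $a+z\le b+t+z$, with $t\in A_c$. Then $a\le b+t+t'$ with $t'\in A_z\subseteq A_c$. So $a+z\le b+z$ implies $a\le b$ in $Q_c$. Now suppose that $a+z=b+z$ in $Q_c$, and write $b=a+w$. From $w+(a+z)\le a+z$ we get $w\le0$, whence $w=0$.
\end{proof}

\begin{definition}\label{def:thin}
A monoid $M$ is \emph{thin} if for each $x\in M$ there is a countable set $\Sigma(x)$ of pairs $(s,s')$ with $s+s'=x$, such that each $y\le x$ belongs to $s+A_x$ for some $(s,s')\in\Sigma(x)$. It is \emph{strongly thin} if there are such countable sets of pairs with the following property: whenever $x=y+y'$, some $(s,s')\in\Sigma(x)$ satisfies $s\le y$ and $s'\le y'$.
\end{definition}

The second property of $\Sigma(x)$ implies the first, because
\begin{equation}\label{eq:strong}
x=s+s'=y+y',\quad s\le y,\quad s'\le y'\ \Longrightarrow\ y\in s+A_x .
\end{equation}
A primely generated conical refinement monoid is strongly thin. Indeed, if $x=p_1+\dots+p_n$ with the $p_i$ prime, refinement shows that the pairs of complementary subsums will do.

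\subsection{Separated graphs}\label{sub:graphs}
Graphs may have any cardinality. A \emph{separated graph} \cite{AG12} is a directed graph $E=(E^0,E^1,s,r)$ together with a partition $C_v$ of $s^{-1}(v)$ for each vertex $v$. The members of $C=\bigsqcup C_v$ are the \emph{colours}; we always assume that they are finite and nonempty. A \emph{word} is an element of the free commutative monoid on $E^0$. For $X\in C$, let $\rr(X)$ be the word $\sum_{e\in X}r(e)$. The monoid $M(E,C)$ has generators $E^0$ and relations $v=\rr(X)$, for $X\in C_v$. It is conical, and the vertices are nonzero in it, since both sides of each relation are nonzero words. If $w$ is reachable from $v$ by a path, possibly of length zero, then $w\le v$ in $M(E,C)$. A set of vertices is \emph{hereditary} if it contains all vertices reachable from its members. A \emph{complete subgraph} consists of a set of vertices and a set of whole colours whose edges join those vertices.

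A row-finite graph $T$ is regarded as a separated graph with one colour at each vertex other than a sink, and its monoid is written $M(T)$. For words $\alpha,\beta$, write $\alpha\to\beta$ if $\beta$ is obtained from $\alpha$ by finitely many replacements of a letter $v$ by $\rr(s^{-1}(v))$. By \cite[Lemmas 4.2, 4.3 and Proposition 4.4]{AMP}, whose proofs do not depend on the size of $T$, the following hold. If $\alpha_1+\alpha_2\to\beta$, then $\beta=\beta_1+\beta_2$ with $\alpha_i\to\beta_i$. Two words $\alpha,\beta$ are equal in $M(T)$ if and only if $\alpha\to\gamma$ and $\beta\to\gamma$ for some $\gamma$ (\emph{confluence}). Finally, $M(T)$ has refinement.

It follows that the submonoid generated by a hereditary set is an order-ideal, so that each $\id d\subseteq M(T)$ is countable. It also follows that a sink is irreducible (not a sum of two nonzero elements) and prime. A vertex $v$ on a closed path is prime as well, since $v\to\alpha$ implies that $v$ is reachable from a letter of $\alpha$. Being the direct limit of the monoids of the finite complete subgraphs, $M(T)$ is tame, and it is cancellative if $T$ is acyclic.

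\begin{definition}\label{def:flexible}
Let $(E,C)$ be a separated graph. If $X\in C_v$ contains a loop, then $\rr(X)=v+\gamma$ for a word $\gamma$, which we call a \emph{period} at $v$. A colour containing no loop is \emph{splitting}. Let $E_s$ be the graph with vertex set $E^0$ whose edges are those of the splitting colours. We say that $(E,C)$ is \emph{flexible} if:
\begin{enumerate}
\item[(F1)] Each vertex has at most one splitting colour.
\item[(F2)] If $v$ has a splitting colour $X$ and a period $\gamma$, then $\gamma+\delta=\delta'$ in $M(E_s)$, where $\delta$ and $\delta'$ are sums of periods at vertices occurring in $\rr(X)$.
\end{enumerate}
We say that $(E,C)$ is \emph{looped} if at each vertex with more than one colour, every colour contains a loop.
\end{definition}

Looped graphs are flexible, (F2) being vacuous. Row-finite graphs are looped. So are the \emph{adaptable} separated graphs of \cite[Definition 1.4]{ABP}. These are the separated graphs with finitely many strongly connected components, each of one of two kinds. In a \emph{regular} component, each vertex has exactly one colour and emits at least two edges into the component. A \emph{free} component is a single vertex with finitely many colours (possibly none), each consisting of one loop and at least one edge leaving the component.

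To \emph{attach the period} $\gamma$ to $v$ means to add a colour at $v$ consisting of a loop and one edge to each letter of $\gamma$, counted with multiplicity.

\section{Flexible separated graphs and their associated monoids.}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item The monoid of a flexible separated graph is a conical refinement monoid which is unperforated, pseudo-cancellative and strongly thin.
\item Every monoid with these properties is isomorphic to the monoid of a flexible separated graph.
\end{enumerate}
\end{theorem}

Statement (1) follows from Propositions \ref{prop:F1} and \ref{prop:flexible}, and statement (2) from Propositions \ref{prop:model} and \ref{prop:present}.

\subsection{The monoid of a flexible separated graph}\label{sub:necessity}
Let $(E,C)$ be a separated graph satisfying (F1). Then $E_s$ is row-finite. Put $D=M(E_s)$ and $N=M(E,C)$, and let $\pi\colon D\to N$ be the natural surjection. We regard words as elements of $D$. By (K1), $D$ is unperforated and pseudo-cancellative.

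Call an order-ideal $J$ of $D$ \emph{stable} if it contains the periods at all vertices $v\in J$. Intersections of stable order-ideals are stable, so each $d\in D$ lies in a smallest one, $J(d)$.

\begin{lemma}\label{lem:chain}
If $\pi(d)=\pi(d')=c$, then $J(d)=J(d')$ and $d+\gamma=d'+\gamma'$, where $\gamma,\gamma'$ are sums of periods at vertices $v\in J(d)$ with $\pi(v)\le c$. In particular, $c+\pi(\gamma)=c+\pi(\gamma')=c$.
\end{lemma}

\begin{proof}
One passes from $d$ to $d'$ by finitely many moves, each replacing an element $e+v$ by $e+v+\delta$ or conversely, where $\delta$ is a period at $v$. A move changes neither the image in $N$ nor the stable order-ideal generated. Let $\gamma$ be the sum of the periods added, and $\gamma'$ the sum of those removed.
\end{proof}

\begin{proposition}\label{prop:F1}
If $(E,C)$ satisfies {\rm (F1)} and $N$ has refinement, then $N$ is pseudo-cancellative, unperforated and thin.
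\end{proposition}

\begin{proof}
Suppose that $(a+a')+c=b+c$ in $N$. By refinement, we can write
$$a+a'=w+u,\qquad b=w+s,\qquad c=z+s=z+u .$$
Lift $z,s,u$ to $\tilde z,\tilde s,\tilde u\in D$. Lemma \ref{lem:chain} gives $\tilde u+\tilde z\le\tilde s+\gamma+\tilde z$ with $\pi(\gamma)\in A_c$. Hence $\tilde u\le\tilde s+\gamma+t$ with $\tilde z+t\le\tilde z$. Then $\pi(\gamma+t)\in A_c$ and $a\le w+u\le b+\pi(\gamma+t)$. So $N$ is pseudo-cancellative.

Suppose that $n\pi(a)\le n\pi(b)$, with $a,b\in D$. By Lemmas \ref{lem:chain} and \ref{lem:A}(1), $na\le nb+\gamma\le n(b+\gamma)$ with $\pi(\gamma)\in A_{\pi(b)}$. Thus $a\le b+\gamma$, and $\pi(a)\le\pi(b)$.

Finally, if $\pi(b)\le\pi(d)$, then $b\le d+\gamma$ with $\pi(\gamma)\in A_{\pi(d)}$. By Riesz decomposition, $\pi(b)\in\pi(d_1)+A_{\pi(d)}$ for some $d_1\le d$. For fixed $d$ there are only countably many $d_1\le d$, so $N$ is thin.
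\end{proof}

For the rest of this subsection, $(E,C)$ is flexible. We will obtain refinement by lifting equations from $N$ to $D$.

\begin{lemma}\label{lem:inherit}
Let $U$ be a hereditary set of vertices of $E_s$, and let $v$ be a vertex lying in the submonoid of $D$ generated by $U$. Then each period $\gamma$ at $v$ satisfies $\gamma+\delta=\delta'$ for some sums $\delta,\delta'$ of periods at vertices of $U$.
\end{lemma}

\begin{proof}
The elements $\gamma\in D$ satisfying such an equation form a submonoid $W$. If $\gamma+\varepsilon_1=\varepsilon_2$ with $\varepsilon_i\in W$, then $\gamma\in W$: from $\varepsilon_i+\delta_i=\delta_i'$ we get $\gamma+\delta_1'+\delta_2=\delta_2'+\delta_1$. Call a vertex good if all its periods are in $W$. By (F2), a vertex with a splitting colour $X$ is good if all letters of $\rr(X)$ are good. By confluence, $v\to\alpha$ in $E_s$ for some word $\alpha$ in $U$. The vertices of $U$ are good, so backward induction along this rewriting shows that $v$ is good.
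\end{proof}

\begin{lemma}\label{lem:lift}
If $\sum_i\pi(a_i)=\sum_j\pi(b_j)$, then there are $a_i'\ge a_i$ and $b_j'\ge b_j$ in $D$ such that $\pi(a_i')=\pi(a_i)$, $\pi(b_j')=\pi(b_j)$ and $\sum a_i'=\sum b_j'$.
\end{lemma}

\begin{proof}
We first claim that, for $d\in D$,
\begin{equation}\label{eq:absorb}
\pi(d+\gamma)=\pi(d)\quad\text{for each period $\gamma$ at a vertex of } J(d).
\end{equation}
The set $U=\{w\in E^0:\pi(w)\le\pi(d)\}$ is hereditary in $E_s$, so the submonoid it generates is an order-ideal $J$, which contains $d$. Every sum $\delta$ of periods at vertices of $U$ satisfies $\pi(d+\delta)=\pi(d)$. By Lemma \ref{lem:inherit}, the same holds for every period $\gamma$ at a vertex of $J$. In particular, the letters of $\gamma$ lie in $U$. So $J$ is stable and contains $J(d)$, which proves \eqref{eq:absorb}.

Next, a sum $J_1+J_2$ of stable order-ideals is stable. This follows from Lemma \ref{lem:inherit}, applied to the set of vertices in $J_1\cup J_2$.

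Now put $J_{ij}=J(a_i)\cap J(b_j)$. By Lemma \ref{lem:chain}, $\sum a_i+\gamma_1=\sum b_j+\gamma_2$, where $\gamma_1,\gamma_2$ are sums of periods at vertices of
$$J\Big(\sum a_i\Big)=J\Big(\sum b_j\Big)\subseteq\Big(\sum J(a_i)\Big)\cap\Big(\sum J(b_j)\Big)=\sum_{i,j} J_{ij}.$$
By Lemma \ref{lem:inherit}, $\gamma_k+\delta_k=\delta_k'$ for $k=1,2$, where $\delta_k,\delta_k'$ are sums of periods at vertices of $\bigcup J_{ij}$. Therefore
$$\sum a_i+\delta_1'+\delta_2=\sum b_j+\delta_2'+\delta_1 .$$
Group a period at a vertex of $J_{ij}$ with $a_i$ if it occurs on the left, and with $b_j$ if it occurs on the right. By \eqref{eq:absorb}, this produces the required elements.
\end{proof}

\begin{proposition}\label{prop:flexible}
If $(E,C)$ is flexible, then $N$ is a strongly thin conical refinement monoid. Moreover, $\pi$ sends primes to primes.
\end{proposition}

\begin{proof}
Refinement passes from $D$ to $N$ by Lemma \ref{lem:lift}. Suppose that $\pi(d)=y_1+y_2$. The same lemma gives $d\le b_1+b_2$ with $\pi(b_i)=y_i$, so $d=d_1+d_2$ with $\pi(d_i)\le y_i$. As $d$ has only countably many decompositions, $N$ is strongly thin. If $d$ is prime, then $d\le d_i$ for some $i$, so that $\pi(d)\le y_i$. By Riesz decomposition, the nonzero element $\pi(d)$ is prime.
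\end{proof}

\subsection{Representing pseudo-cancellative refinement monoids}\label{sub:sufficiency}
Throughout this subsection, $M$ is an unperforated, pseudo-cancellative, conical refinement monoid. By Lemma \ref{lem:A}, (K3) applies to each $Q_c$. We first construct the splitting colours of the required graph.

Given a homomorphism $\phi\colon D\to M$, we also write $\equiv_c$ for congruence in $D$ modulo the order-ideal $\phi^{-1}(A_c)$.

\begin{definition}
A \emph{model} is an acyclic row-finite graph $T$ together with a homomorphism $\phi\colon D=M(T)\to M$, nonzero on each vertex, such that:
\begin{enumerate}
\item[(M1)] If $y\le\phi(d)$, then $y\in\phi(d_1)+A_{\phi(d)}$ for some $d_1\le d$.
\item[(M2)] If $c\in M$, $\phi(d),\phi(d')\in\id c$ and $\phi(d)\equiv_c\phi(d')$, then $d\equiv_cd'$.
\end{enumerate}
We call $\phi(v)$ the \emph{label} of $v$. The model is \emph{surjective} if $\phi$ is. It is \emph{strong} if, whenever $\phi(d)=y_1+y_2$, we can write $d=d_1+d_2$ with $\phi(d_i)\le y_i$.
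\end{definition}

By \eqref{eq:strong}, the last condition implies (M1), with the same $d_1$.

\begin{lemma}\label{lem:base}
Let $T$ be a graph without edges whose vertices are labelled by primes of $M$, in such a way that no two vertices have equivalent free labels. Then $T$ is a strong model.
\end{lemma}

\begin{proof}
Suppose that $\phi(d)=y_1+y_2$. Refine this equation, and put each letter $v$ of $d$ into a part $d_i$ for which the corresponding summand of $y_i$ dominates the prime $\phi(v)$. Then $\phi(d_i)\le y_i$.

For (M2), we may remove the common part of $d$ and $d'$, since $Q_c$ is cancellative. We may also remove the letters with labels in $A_c$. These include all letters with a regular label $p$, as $p\in A_p\subseteq A_c$. If any letter remains, choose one with a maximal label $p$, say in $d$. Then $p\le\phi(d')+t$ with $t\in A_c$, so $p$ is below the label of a letter of $d'$. This is impossible, since distinct remaining letters have inequivalent labels.
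\end{proof}

Fix a set $P$ of representatives of the equivalence classes of primes of $M$; it may be empty. The last assertion of the next result is needed only for Theorem \ref{thm:looped}.

\begin{proposition}\label{prop:model}
If $M$ is thin, then it has a surjective model in which the elements of $P$ are sinks, labelled by themselves. If $M$ is strongly thin, the model can be chosen strong. If the set of primes below each element of $M$ has a countable cofinal subset, we can also arrange that:
\begin{enumerate}
\item[(M3)] For each vertex $v$ and each prime $p\le\phi(v)$, some $q\in P$ with $p\le q$ is reachable from $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:base}, $P$ itself is a strong model, and it satisfies (M3). We show that, given a model $T$ and $0\ne x\in M$, we can enlarge $T$ to a model $T'$ having a vertex labelled $x$, without adding edges at the vertices of $T$, and preserving strength and (M3) under the respective hypotheses. All these conditions pass to unions of chains, so transfinite recursion over the elements of $M$ then gives the result.

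\smallskip
\emph{Step 1: The tasks.} Call the vertices of $T$, and the words in them, \emph{old}. We build $T'$ in countably many stages, each adding finitely many labelled \emph{new} vertices. A new vertex $v$ is \emph{open} until we \emph{split} it. This means that we give it edges to the letters of a word of total label $\phi(v)$, made of old vertices and of \emph{fresh} vertices, that is, open vertices created at that stage. Fresh vertices with label $0$ are omitted. The graph remains acyclic and row-finite, $\phi$ extends to its monoid, and equalities obtained at one stage persist at later ones. At each stage, any word can be rewritten by $\to$ as a word in old and open vertices.

We start with one open vertex, labelled $x$. Since $M$ is thin, each $Q_c$ is countable. When a new vertex $v$ is created, consider each element of $Q_{\phi(v)}$ which is represented by $\phi(\omega)\in\id{\phi(v)}$ for some old word $\omega$, and \emph{mark} one such word. Let $H$ be the set of vertices reachable from new vertices or from letters of marked words. It grows with the construction and remains countable.

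Fix sets $\Sigma(\cdot)$ as in Definition \ref{def:thin}, witnessing strong thinness in the strong case. The tasks are as follows.
\begin{enumerate}
\item[(a)] Given a new vertex $v$ and $(s,s')\in\Sigma(\phi(v))$, obtain $v=d_1+d_2$ with $s\in\phi(d_1)+A_{\phi(v)}$ and, in the strong case, with $\phi(d_2)\le s'$.
\item[(b)] Given words $\alpha,\alpha',\beta$ in $H$ such that, for $c=\phi(\beta)$, we have $\phi(\alpha),\phi(\alpha')\in\id c$ and $\phi(\alpha)\equiv_c\phi(\alpha')$, obtain $\alpha\equiv_c\alpha'$.
\item[(c)] If (M3) is wanted: given a new vertex $v$ and a member $p$ of a fixed countable cofinal set of primes below $\phi(v)$, obtain (M3) for $v$ and $p$.
\end{enumerate}
Each stage gives rise to countably many tasks. We can therefore schedule one task per stage so that every task is eventually treated.

\smallskip
\emph{Step 2: Each task can be carried out.} For (a), write $v=\omega+v_1+\dots+v_n$, with $\omega$ old and the $v_i$ open, not necessarily distinct. Refinement gives $\phi(\omega)=s_0+s_0'$ and $\phi(v_i)=s_i+s_i'$, with $\sum_{i\ge0} s_i=s$ and $\sum_{i\ge0} s_i'=s'$. Decompose $\omega$ by applying (M1), or the strength of $T$, to $s_0+s_0'$. Split each of the open vertices involved into fresh ones, according to a common refinement of the finitely many decompositions of its label just obtained. Collecting terms gives $d_1$ and $d_2$.

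For (c), rewrite $v$ in the same way. Then $p\le\phi(w)$ for an old or open vertex $w$ reachable from $v$. If $w$ is old, use (M3) in $T$. Otherwise write $\phi(w)=q+y$, with $q\in P$ equivalent to $p$, and split $w$ into $q$ and a fresh vertex labelled $y$.

For (b), rewrite $\alpha$ and $\alpha'$ as $\sum a_iv_i$ and $\sum a_i'v_i$, where the $v_i$ are distinct old or open vertices with labels in $\id c$. By (K3), applied to $Q_c$, there are $z_l\in\id c$ and $m_{il}\in\Z^+$ with
\begin{equation}\label{eq:shen}
\phi(v_i)\equiv_c\sum_lm_{il}z_l,\qquad \sum_ia_im_{il}=\sum_ia_i'm_{il}.
\end{equation}
We may assume that
\begin{equation}\label{eq:below}
\sum_lm_{il}z_l\le\phi(v_i)\quad\text{for all } i.
\end{equation}
Indeed, refine an equation $\sum_lm_{il}z_l+t=\phi(v_i)+t'$, with $t,t'\in A_c$, treating the copies of the $z_l$ as separate terms. Each copy of $z_l$ acquires a summand congruent to $z_l$, and the sum of these summands is at most $\phi(v_i)$. By \eqref{eq:lower}, the finitely many summands so obtained for a given $l$, as $i$ varies, have a common lower bound congruent to $z_l$. Replace $z_l$ by this bound.

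If $m_{il}>0$ for some old $v_i$, then (M1) in $T$ gives an old word $\zeta_l$ with $z_l\in\phi(\zeta_l)+A_c$. In this case replace $z_l$ by $\phi(\zeta_l)$, which preserves \eqref{eq:shen} and \eqref{eq:below}. For every other $l$, let $\zeta_l$ be a fresh vertex labelled $z_l$.

If $v_i$ is open, write $\phi(v_i)=\sum_lm_{il}z_l+t_i$. Cancellation in $Q_c$ gives $t_i\in A_c$. Split $v_i$ into $\sum_lm_{il}\zeta_l$ and a fresh vertex labelled $t_i$. Then $v_i\equiv_c\sum_lm_{il}\zeta_l$. The same congruence holds if $v_i$ is old, by (M2) in $T$. The second part of \eqref{eq:shen} now gives $\alpha\equiv_c\alpha'$.

\smallskip
\emph{Step 3: The union $T'$ of all stages is a model.} Condition (M1), and strength when required, hold if $d$ is a vertex, by the hypothesis on $T$ and the tasks (a). They extend to sums of vertices by refinement in $M$. Condition (M3), when required, follows from the tasks (c). It remains to prove (M2).

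Let $D_H$ be the submonoid of $M(T')$ generated by the final set $H$. It is an order-ideal, since $H$ is hereditary. Fix an arbitrary $c\in M$, and suppose first that $d,d'\in D_H$ satisfy the hypothesis of (M2). By \eqref{eq:lower}, $\phi(d),\phi(d')\in y+A_c$ for some $y$. Put $c_0=\phi(d+d')$, so that $A_{c_0}\subseteq A_c$. By (M1), we have $d=d_1+d_2$ and $d'=d_1'+d_2'$ with
$$\phi(d_1)\equiv_{c_0}y\equiv_{c_0}\phi(d_1').$$
A task (b) has given $d_1\equiv_{c_0}d_1'$, and cancellation in $Q_c$ gives $\phi(d_2),\phi(d_2')\in A_c$. Hence $d\equiv_cd'$.

For the general case, we must show that the induced map
$$\psi\colon\phi^{-1}(\id c)/\phi^{-1}(A_c)\longrightarrow Q_c$$
is injective. Its domain is $X+Y$, where $X$ consists of the classes of words in $H$, and $Y$ of the classes of old words. We know that $\psi$ is injective on $X$ and on $Y$. By (M1) and Riesz decomposition, $\psi(X)$ and $\psi(Y)$ are order-ideals of $Q_c$. We claim that
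\begin{equation}\label{eq:cap}
\psi(X)\cap\psi(Y)=\psi(X\cap Y).
\end{equation}
Since $\psi(Y)$ is an order-ideal, it is enough to consider the class of a single new vertex $v$, with label in $\id c$, such that $\phi(v)\equiv_c\phi(\omega)$ for an old word $\omega$. By \eqref{eq:lower} and (M1) in $T$, we may assume that $\phi(\omega)\le\phi(v)$. Then some marked word $\omega'$ satisfies $\phi(\omega')\equiv_{\phi(v)}\phi(\omega)$, and so $\phi(\omega')\equiv_c\phi(v)$. The class of $\omega'$ is in $X\cap Y$, proving \eqref{eq:cap}.

Finally, let $\psi(\xi+\eta)=\psi(\xi'+\eta')$, with $\xi,\xi'\in X$ and $\eta,\eta'\in Y$, and refine this equation in $Q_c$. By \eqref{eq:cap}, the four entries are the images of elements $u_{11}\in X$, $u_{12},u_{21}\in X\cap Y$ and $u_{22}\in Y$. Injectivity on $X$ and on $Y$ gives
$$\xi=u_{11}+u_{12},\quad \xi'=u_{11}+u_{21},\quad \eta=u_{21}+u_{22},\quad \eta'=u_{12}+u_{22}.$$
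Thus $\xi+\eta=\xi'+\eta'$, as required.
\end{proof}

We now turn to the periods. Let $(T,\phi)$ be a surjective model. The monoid $D=M(T)$ is cancellative, so it embeds in $G(D)$. For $x\in M$, put
\begin{align*}
Z_x&=\{z\in D: x+\phi(z)=x\},\\
L_x&=\{d-d' : \phi(d),\phi(d')\in\id x\text{ have the same class in }G(\id x)\}.
\end{align*}
Then $L_x$ is a subgroup of $G(D)$ containing $Z_x$, and $L_x\subseteq L_y$ if $x\le y$. By separativity, $z\in Z_x$ whenever $\phi(z)\in\id x$ has class zero in $G(\id x)$.

\begin{lemma}\label{lem:L}
\leavevmode
\begin{enumerate}
\item $L_x=Z_x-Z_x$ for all $x\in M$.
\item If the model is strong, then $L_{x+y}=L_x+L_y$ for all $x,y\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d,d'$ be as in the definition of $L_x$. Since $Q_x$ is cancellative, $\phi(d)\equiv_x\phi(d')$. By (M2), $d+k=d'+k'$ with $\phi(k),\phi(k')\in A_x$. As $\phi$ is onto, there is $l\in D$ with $k+l\in Z_x$. Then $\phi(k'+l)$ also has class zero in $G(\id x)$, so $k'+l\in Z_x$. Moreover, $d-d'=(k'+l)-(k+l)$.

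(2) Let $d,d'$ be as in the definition of $L_{x+y}$. Adding a suitable element to both, we may assume that $\phi(d)=\phi(d')\in\id x+\id y$. By strength, $d=d_1+d_2$ and $d'=d_1'+d_2'$, with $\phi(d_1),\phi(d_1')\in\id x$ and $\phi(d_2),\phi(d_2')\in\id y$. By refinement and surjectivity, there are $u_{ij}\in D$ such that $\phi(d_i)=\phi(u_{i1}+u_{i2})$ and $\phi(d_j')=\phi(u_{1j}+u_{2j})$. Then $\phi(u_{12}),\phi(u_{21})\in\id x\cap\id y$, and
$$(d_1+u_{21})-(d_1'+u_{12})\in L_x,\qquad (d_2+u_{12})-(d_2'+u_{21})\in L_y .$$
The sum of these two elements is $d-d'$.
\end{proof}

\begin{proposition}\label{prop:present}
Let $(T,\phi)$ be a strong surjective model. Let $(E,C)$ be obtained from $T$ by attaching to each vertex $v$ a family of periods belonging to $Z_{\phi(v)}$.
\begin{enumerate}
\item If each group $L_{\phi(v)}$ is generated by the periods at the vertices reachable from $v$, then $\phi$ induces an isomorphism $M(E,C)\cong M$.
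\item If each $L_{\phi(v)}$ is generated by the periods at $v$ itself, then moreover $(E,C)$ is flexible.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $E_s=T$, and $\phi$ factors through $\pi\colon D\to M(E,C)$.

(1) Let $d=\sum v_i$ and $z\in Z_{\phi(d)}$. By Lemma \ref{lem:L}(2), $z\in\sum L_{\phi(v_i)}$. So $z+\delta=\delta'$, where $\delta,\delta'$ are sums of periods at vertices $w$ with $\pi(w)\le\pi(d)$. Therefore
\begin{equation}\label{eq:Z}
\pi(d+z)=\pi(d)\qquad(d\in D,\ z\in Z_{\phi(d)}).
\end{equation}
If $\phi(d)=\phi(d')=c$, then $d-d'\in L_c$. By Lemma \ref{lem:L}(1), $d+z=d'+z'$ with $z,z'\in Z_c$, and \eqref{eq:Z} gives $\pi(d)=\pi(d')$.

(2) Condition (F1) is clear. If $v$ splits into $\sum w_i$, then $L_{\phi(v)}=\sum L_{\phi(w_i)}$ by Lemma \ref{lem:L}(2), which gives (F2).
\end{proof}

To obtain Theorem \ref{thm:main}(2), take a strong surjective model from Proposition \ref{prop:model}, and attach to each vertex $v$ all the words in $Z_{\phi(v)}$. By Lemma \ref{lem:L}(1), both parts of Proposition \ref{prop:present} apply. This completes the proof of Theorem \ref{thm:main}.

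\section{Special classes of separated graphs.}

\subsection{The number of splitting colours}
For a conical monoid $M$, let $\sigma(M)$ be the least $n$ such that $M$ is isomorphic to the monoid of a separated graph with at most $n$ splitting colours at each vertex. The construction of \cite[Section 4]{AG12} shows that $\sigma(M)\le2$. Namely, take a sink for each nonzero element of $M$ and, for each pair $x,y\ne0$, a vertex with two colours, one leading to the sinks $x$ and $y$, and the other to the sink $x+y$. The following result therefore determines $\sigma$ for all conical refinement monoids.

\begin{theorem}\label{thm:sigma}
Let $M$ be a conical refinement monoid.
\begin{enumerate}
\item $\sigma(M)=0$ if and only if $M$ is generated by a set of primes in which no two free members are equivalent.
\item $\sigma(M)\le1$ if and only if $M$ is unperforated, pseudo-cancellative and thin.
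\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency follows from (K1), Lemma \ref{lem:base} and Proposition \ref{prop:present}. Conversely, suppose that $(E,C)$ has no splitting colours. It is flexible, and its vertices are sinks of $E_s$, so they are prime in $M(E,C)$ by Proposition \ref{prop:flexible}. Let $v\ne w$ be vertices which are equivalent in $M(E,C)$. There is a homomorphism $M(E,C)\to\{0,\infty\}$ sending a vertex to $\infty$ exactly when $w$ is reachable from it. Hence $w$ is reachable from $v$, and so from a letter of a period at $v$. Thus $2v\le v+w\le v$, and $v$ is not free.

(2) Necessity is Proposition \ref{prop:F1}. Conversely, take a surjective model $T$ from Proposition \ref{prop:model}. For each nonzero word in $T$, add a vertex which splits into that word. This does not change $D$, and now every nonzero element of $D$ is represented by a vertex. Attach to each vertex $v$ all the words in $Z_{\phi(v)}$. Then \eqref{eq:Z} holds by construction. The rest of the proof of Proposition \ref{prop:present}(1) does not use strength, and gives $M(E,C)\cong M$.
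\end{proof}

For example, the additive monoid of non-negative reals is tame by (K3), but is not thin, so it requires two splitting colours. Thus Theorem \ref{thm:main}(2) cannot be extended to all uncountable tame monoids.

\subsection{Tame and wild monoids}

\begin{theorem}\label{thm:tame}
A countable monoid is a tame conical refinement monoid if and only if it is isomorphic to $M(E,C)$, where $(E,C)$ is the union of an increasing sequence of finite flexible complete subgraphs. A finitely generated conical refinement monoid is the monoid of a finite separated graph without splitting colours.
\end{theorem}

\begin{proof}
Let $M$ be a finitely generated conical refinement monoid, and let $V$ be a minimal finite set of primes generating it. Suppose that $p\ne q$ are equivalent free members of $V$. Then $q=p+t$ with $t\in A_p$. The element $q$ cannot occur in an expression of $t$, as $p$ is free, so $q$ is redundant, a contradiction. By Lemma \ref{lem:base}, $V$ is a strong surjective model. Each $L_v\subseteq\Z^V$ is generated by finitely many elements of $Z_v$. Attaching these as periods gives the last assertion, by Proposition \ref{prop:present}.

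Now let $M$ be countable, tame and conical. From a directed system of finitely generated refinement monoids with limit $M$ we can extract, by countability, a sequence $(M_n,f_n)$ with the same limit. Factoring out the order-ideals of elements which vanish in $M$, we may assume that $M_n$ is conical and that $f_n^{-1}(0)=\{0\}$. Take the disjoint union of the finite graphs just constructed for the $M_n$, with vertex sets $V_n$. Give each $v\in V_n$ a splitting colour leading to a word $g(v)$ in $V_{n+1}$ which represents $f_n(v)$, and extend $g$ additively.

If $\gamma$ is a period at $v\in V_n$, then $g(\gamma)\in Z_{f_n(v)}$. By Lemma \ref{lem:L}(2), $g(\gamma)$ is an integral combination of periods at the letters of $g(v)$. So the first $n$ levels form a finite flexible graph. Eliminating the generators of the first $n-1$ levels shows that its monoid is $M_n$, and the inclusions induce the maps $f_n$. Hence the monoid of the union is $M$.

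Conversely, the monoid of a union as in the statement is a direct limit of finitely generated conical refinement monoids, by Proposition \ref{prop:flexible}.
\end{proof}

\begin{example}\label{ex:wild}
Consider the separated graph with vertices $x_n,y_n$, for $n\ge0$, and with one colour for each of the relations
$$x_n=x_{n+1}+y_n,\qquad x_n=x_n+x_{n+1},\qquad y_n=y_n+y_{n+1}.$$
It is flexible, because the period $x_{n+1}$ at $x_n$ splits into $x_{n+2}+y_{n+1}$, the sum of the periods at $x_{n+1}$ and $y_n$. We show that its monoid $N$ is wild.

In a tame conical monoid, $2x\le x+y$ implies that $x\in\id{y+e}$ for some regular element $e$, possibly $0$. It suffices to check this in the finitely generated case. Write $x=\sum p_i$ with the $p_i$ prime. Pseudo-cancellation and Lemma \ref{lem:A} give $x\le y+t$ with $t\in\sum A_{p_i}$. So a prime $p_j$ which is maximal among the $p_i$ is either below $y$ or in some $A_{p_i}$. In the second case it is equivalent to $p_i$, and hence regular. Take for $e$ the sum of the regular $p_i$.

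In $N$ we have $2x_1\le x_0=x_1+y_0$. The homomorphism to $\{0,\infty\}$ with $x_n\mapsto\infty$ and $y_n\mapsto0$ shows that $x_1\notin\id{y_0}$. For each $n$, there is also a homomorphism $N\to\Z^+\cup\{\infty\}$ sending both $x_m$ and $y_m$ to $\infty$, $1$ or $0$, according as $m<n$, $m=n$ or $m>n$. Every nonzero element has a finite nonzero image under one of these maps. So $0$ is the only regular element of $N$, and $N$ is not tame.
\end{example}

\subsection{Looped separated graphs}

\begin{theorem}\label{thm:looped}
A monoid $M$ is isomorphic to the monoid of a looped separated graph if and only if it has the properties in Theorem \ref{thm:main}{\rm (1)} and satisfies:
\begin{enumerate}
\item[(P)] For each $c\in M$ there is a countable set $\Pi(c)$ of primes below $c$ such that $c+z=c$ implies $e+z=e$ for some finite, possibly empty, sum $e$ of members of $\Pi(c)$.
\end{enumerate}
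In particular, every primely generated conical refinement monoid is the monoid of a looped separated graph.
\end{theorem}

\begin{proof}
Let $(E,C)$ be looped. A closed path of $E$ either lies in $E_s$ or passes through a vertex with a period, which is a sink of $E_s$. The vertices of a closed path are all equivalent in $M(E,C)$, so they are prime there, by Subsection \ref{sub:graphs} and Proposition \ref{prop:flexible}. Given a word $\alpha$ representing $c$, let $\Pi(c)$ consist of the vertices which lie on closed paths of $E$ and are reachable in $E_s$ from letters of $\alpha$. This set is countable.

An equation $\alpha+z=\alpha$ holds already in $M(E',C')$ for some finite complete subgraph $(E',C')$. This subgraph is looped, so its monoid has refinement. Repeatedly split, in $E'$, the letters of $\alpha$ which lie on no closed path of $E$. The process stops, and gives $\alpha=e+\tau$, with $e$ a word in $\Pi(c)$ and $\tau$ a word in sinks of $E'$. For such a sink $v$ we have $J(v)=\Z^+v$ in $M(E'_s)$, so Lemma \ref{lem:chain} shows that $v$ is irreducible in $M(E',C')$. Irreducible elements of a conical refinement monoid cancel from sums \cite{AG15}. Hence $e+z=e$, and (P) holds.

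For the converse, we first check the hypothesis for (M3). A prime $p\le c$ has the form $s+t$, with $(s,s')\in\Sigma(c)$ and $t\in A_c$. If $p\le s$, then $s$ is a prime equivalent to $p$. Otherwise $p\le t\le z$ for some $z$ with $c+z=c$, and (P) puts $p$ below a member of $\Pi(c)$. So the primes below $c$ have a countable cofinal subset.

Take a strong surjective model satisfying (M3). Attach to each sink $q\in P$ all the words in $Z_q$, and attach no other periods. The resulting graph is looped. Let $v$ be a vertex and $z\in Z_{\phi(v)}$. By (P) and Lemma \ref{lem:L}(2), $z\in\sum L_{p_i}$ for some primes $p_i\le\phi(v)$. By (M3), $z\in\sum L_{q_i}$ for some $q_i\in P$ reachable from $v$. In view of Lemma \ref{lem:L}(1), Proposition \ref{prop:present}(1) applies.

Finally, in a primely generated conical monoid, (P) holds with $e=c$.
\end{proof}

The countable atomless Boolean algebra, as a monoid under joins, has the properties in Theorem \ref{thm:main}(1). It has no primes, so it fails (P). Thus flexible graphs represent strictly more monoids than looped ones.

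\subsection{Adaptable separated graphs}
Let $p$ be a prime of a primely generated conical refinement monoid. The set $I_p=\{y\in\id p: p\not\le y\}$ is an order-ideal, generated by the primes strictly below $p$. Let $K_p$ and $R_p$ be the kernel and the cokernel of the map
$$G(I_p)\longrightarrow G(\id p).$$
For free $p$, this kernel is the one studied in \cite{AP17,ABP}. The rank condition below is a form of the equality of the ranks of $K_0$ and $K_1$ for Cuntz--Krieger algebras; compare \cite{EKTW}, and \cite{APW} for antisymmetric monoids. Infinite regular components with prescribed groups were constructed earlier in \cite{Szy,AP17}.

\begin{theorem}\label{thm:adaptable}
Let $M$ be a conical refinement monoid.
\begin{enumerate}
\item $M$ is the monoid of an adaptable separated graph if and only if it is countable and primely generated, it has finitely many primes up to equivalence, and $K_p$ is finitely generated for each free prime $p$.
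\item $M$ is the monoid of a finite adaptable separated graph if and only if it is finitely generated and, for each regular prime $p$, the group $K_p$ can be generated by $\rank R_p$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(E,C)$ be adaptable. It is countable, as its components are strongly connected and row-finite. By \cite[Propositions 2.6 and 2.9]{ABP}, its vertices are prime, and the classes of free and of regular primes correspond to the free and the regular components. By confluence \cite[Lemma 2.4]{ABP}, the order-ideal generated by a hereditary set is the monoid of the restricted graph. So, if $V_p$ is the component of $p$, then $G(\id p)$ is the quotient of $\Z^{(V_p)}\oplus G(I_p)$ by the elements $\rr(X)-v$, for $v\in V_p$ and $X\in C_v$.

If $p$ is free, these finitely many elements lie in $G(I_p)$ and generate $K_p$. If $p$ is regular and $|V_p|=n<\infty$, they define a map $(B,B')\colon\Z^n\to\Z^n\oplus G(I_p)$. Then $R_p$ is the cokernel of $B$, and $K_p=B'(\ker B)$. As $\ker B$ is free of rank $\rank R_p$, the conditions in (1) and (2) are necessary.

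We prove the two converses together. Note that a finitely generated $M$ satisfies the conditions in (1), and that its groups $G(\id p)$ are finitely generated. For free $p\in P$, put $V_p=\{p\}$. For regular $p\in P$, let $G_p$ be the group of elements equivalent to $p$, and choose labelled vertices as follows.
\begin{itemize}
\item In case (1), $V_p=\{h_i,l_i:i\ge0\}$. The labels of the $l_i$ run through $G_p$, possibly with repetitions. The label of $h_0$ is the neutral element of $G_p$, and that of $h_{i+1}$ is the inverse in $G_p$ of $\phi(l_i)$.
\item In case (2), $V_p=\{u_1,\dots,u_n\}$. The labels generate $G_p$ as a semigroup, and $\phi(u_1)$ is its neutral element.
\end{itemize}
A prime equivalent to a free $p\in P$ belongs to $p+I_p$. So induction on the finite poset $P$ shows that the labels generate $M$. By Lemma \ref{lem:base}, $\bigsqcup V_p$ is a strong surjective model.

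Put $V_{<p}=\bigcup_{q<p}V_q$ and $L_{<p}=\sum_{q<p}L_q$. By Lemma \ref{lem:L}(2), $L_{<p}$ is the kernel of the surjection $\Z^{(V_{<p})}\to G(I_p)$. Hence
\begin{equation}\label{eq:K}
(L_p\cap\Z^{(V_{<p})})/L_{<p}\cong K_p .
\end{equation}
The labels of $V_{<p}$ lie in $A_p$, and so do those of $V_p$ if $p$ is regular. So any finite set of such vertices occurs in some word of $Z_p$. We will attach to the vertices of $V_p$ periods from $Z_p$ which generate $L_p$ modulo $L_{<p}$, involve every $V_q$ with $q<p$, and make $V_p$ a component of the required kind. By induction on $P$, Proposition \ref{prop:present}(1) will then apply and complete the proof.

If $p$ is free, the words of $Z_p$ involve only $V_{<p}$. By Lemma \ref{lem:L}(1) and \eqref{eq:K}, finitely many of them generate $L_p$ modulo $L_{<p}$. Attach these, and one more which involves every $V_q$ with $q<p$, omitting zero words.

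Let $p$ be regular, in case (1). Attach $h_{i+1}+l_i$ to $h_i$. Attach one period to each $l_i$, in such a way that these periods run through the countable set $h_0+Z_p$. They generate $L_p$, and $V_p$ becomes a regular component.

Let $p$ be regular, in case (2). We have $L_p=\Z u_1\oplus L'$, where $L'$ consists of the elements not involving $u_1$. The projection of $L'$ to the coordinates $u_2,\dots,u_n$ is the kernel of a surjection $\Z^{n-1}\to R_p$, so it is free of rank $n-1-\rank R_p$. By \eqref{eq:K} and the hypothesis, $L'$ is generated modulo $L_{<p}$ by $n-1$ elements $\theta_2,\dots,\theta_n$. Choose a word $\lambda\in L'$ involving every vertex of $V_p\cup V_{<p}$ except $u_1$, and put $\theta_1=u_1+\lambda$. Attach $\theta_1$ to $u_1$ and $\theta_i+m\theta_1$ to $u_i$, for $i\ge2$, where $m$ is so large that all coefficients on $V_p\cup V_{<p}$ are positive. Together with $L_{<p}$, these periods generate a group containing $L'$, hence also $u_1$, hence all of $L_p$. Again $V_p$ is a regular component.
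\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCPV} P. Ara, J. Bosa, L. Cantier, E. Pardo and E. Vilalta, \emph{Super adaptable graphs and the realization problem}, arXiv:2609.21420 (2026).

\bibitem{ABP} P. Ara, J. Bosa and E. Pardo, \emph{Refinement monoids and adaptable separated graphs}, Semigroup Forum \textbf{101} (2020); arXiv:1904.04255.

\bibitem{ABP2} P. Ara, J. Bosa and E. Pardo, \emph{The realization problem for finitely generated refinement monoids}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1907.03648.

\bibitem{AG12} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem{AG15} P. Ara and K. R. Goodearl, \emph{Tame and wild refinement monoids}, Semigroup Forum \textbf{91} (2015), 1--27.

\bibitem{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

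\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{AP16} P. Ara and E. Pardo, \emph{Primely generated refinement monoids}, Israel J. Math. \textbf{214} (2016), 379--419.

\bibitem{AP17} P. Ara and E. Pardo, \emph{Representing finitely generated refinement monoids as graph monoids}, J. Algebra \textbf{480} (2017), 79--123.

\bibitem{APW} P. Ara, F. Perera and F. Wehrung, \emph{Finitely generated antisymmetric graph monoids}, J. Algebra \textbf{320} (2008), 1963--1982.

\bibitem{Brook} G. Brookfield, \emph{Cancellation in primely generated refinement monoids}, Algebra Universalis \textbf{46} (2001), 343--371.

\bibitem{Chen} H. Chen, \emph{On separative refinement monoids}, Bull. Korean Math. Soc. \textbf{46} (2009), 489--498.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

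\bibitem{EKTW} S. Eilers, T. Katsura, M. Tomforde and J. West, \emph{The ranges of $K$-theoretic invariants for nonsimple graph algebras}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3811--3847.

\bibitem{Gri} P. A. Grillet, \emph{Directed colimits of free commutative semigroups}, J. Pure Appl. Algebra \textbf{9} (1976), 73--87.

\bibitem{Szy} W. Szyma\'nski, \emph{The range of $K$-invariants for $C^*$-algebras of infinite graphs}, Indiana Univ. Math. J. \textbf{51} (2002), 239--249.

\bibitem{Weh} F. Wehrung, \emph{Injective positively ordered monoids I}, J. Pure Appl. Algebra \textbf{83} (1992), 43--82.

\end{thebibliography}

\end{document}
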